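# The Erdős–Pósa Gap for Sets of Colorful Minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A colorful graph carries a finite set of colors at each vertex, and a colorful minor must realize each color of the pattern in the corresponding branch set. Protopapas, Thilikos, and Wiederrecht characterized the individual colorful graphs that have the Erdős–Pósa property. We determine the optimal bounding function, up to a constant factor, for every finite *set* of colorful graphs, with any number of colors and components. It is $\Theta(k)$, it is $\Theta(k\log k)$, or it does not exist, and two finite conditions on the set decide which. The main new ingredient is a routing theorem with only linear loss. If several vertex sets are each linked to a common set of $n$ vertices, then they have a cyclic order in which every non-crossing system of demands can be routed by disjoint paths, $\Omega(n)$ for each demand.

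**Keywords:** Graph Minors, Colorful Minors, Rooted Minors, Erdős–Pósa property, Disjoint Paths.

## 1 Introduction

A duality between packing and covering raises two questions: whether a small packing number forces a small covering number, and how large the resulting bound must be. When the patterns are anchored at prescribed vertex sets and several of them are excluded at once, both answers depend on how the patterns interact. This paper answers both questions in that setting.

### 1.1 The Erdős–Pósa property

Erdős and Pósa [10] proved that a graph without $k$ disjoint cycles has $O(k\log k)$ vertices meeting all cycles, and that this order is optimal. Robertson and Seymour [22] showed that the models of a graph $H$ satisfy such a duality exactly when $H$ is planar. The bound is linear for sets of graphs that contain a forest, by Fiorini, Joret, and Wood [13]. For planar $H$, Chekuri and Chuzhoy [3] obtained $k\,\mathrm{polylog}\,k$, and Cames van Batenburg, Huynh, Joret, and Raymond [2] obtained $O(k\log k)$.

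### 1.2 Annotated versions

Pontecorvi and Wollan [19] proved the bound $O(k\log k)$ for cycles through a prescribed set. Kwon and Marx [15] and Bruhn, Joos, and Schaudt [1] studied more general anchored minors. Claus, Joret, Rambaud, and Robinson [6] proved a linear bound for rooted trees. For connected plane patterns with one color on the outer face, Dumas et al. [9] record the bound $\widetilde O(k^{33})$, conjecture $O(k\log k)$, and prove this for a triangle with one colored vertex.

Protopapas, Thilikos, and Wiederrecht [21] proved that a colorful graph has the Erdős–Pósa property if and only if it is *crucial*. They did not optimize the bound. They also showed that their criterion does not extend to sets of patterns and left that case open. We extend their theorem to all finite sets and find the optimal order of the bound for each.

### 1.3 Colorful graphs and colorful minors

A *colorful graph* is a finite graph $G$ in which every vertex $v$ has a finite set $\chi(v)$ of colors. Its *palette* $\chi(G)$ is the union of these sets. It is *$I$-rainbow* if $\chi(v)=I$ for all $v$.

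A *model* of $H$ in $G$ is a family of disjoint connected sets $B_v$, $v\in V(H)$, such that $B_v$ carries every color of $v$, and $B_u$ and $B_v$ are adjacent whenever $uv\in E(H)$. If a model exists, then $H$ is a *colorful minor* of $G$, and we say that $G$ *contains* $H$. Otherwise $G$ is *$H$-free*.

### 1.4 The gap

Throughout, $\mathcal F$ is a finite non-empty set of colorful graphs, each with at least one vertex. Let $\mathsf{pack}_{\mathcal F}(G)$ be the maximum number of disjoint subgraphs of $G$ that each contain a member of $\mathcal F$. A *covering* is a vertex set meeting all models of members of $\mathcal F$, and $\mathsf{cover}_{\mathcal F}(G)$ is the minimum size of one. We write $H$ for $\{H\}$ in subscripts. The *gap* of $\mathcal F$ is
$$\mathsf{gap}_{\mathcal F}(k)=\sup\{\mathsf{cover}_{\mathcal F}(G)\mid \mathsf{pack}_{\mathcal F}(G)\le k\}.$$
The set $\mathcal F$ has the *Erdős–Pósa property* if its gap is finite for all $k$.

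## 2 Basic definitions and statement of the main result

### 2.1 Crucial sets and tree-like sets

Following [21], a colorful graph is *crucial* if it satisfies these conditions.

1. It has a plane drawing with all colored vertices on one face.
2. It contains no triangle with two colors at each vertex and no $K_{1,3}$ with two colors at each leaf. It also contains no $4$-cycle with one color at each vertex in which adjacent vertices have different colors.
3. Each component has at most two colors.
4. No two components have disjoint two-element palettes.

Colorful minors of crucial graphs are crucial [21].

A *scenario* for a colorful graph $H$ declares some components of $H$ *settled* and partitions the others into *classes*. For each class $K$ it also fixes a cyclic order on the union $I_K$ of the palettes in $K$. Two pairs of colors *cross* if they are disjoint and alternate in this order.

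A colorful graph $H'$ *fits* the scenario if its components that are not colorful minors of settled components can be assigned to classes so that

- each component assigned to $K$ is crucial and has its palette in $I_K$, and
- no two components assigned to $K$ have crossing palettes.

We call $\mathcal F$ **crucial** if, for every scenario of every member, some member fits it.

We call $\mathcal F$ **tree-like** if, for every $H\in\mathcal F$ and every set $\mathcal D$ of components of $H$, there is a member each of whose components is

- a colorful minor of a component of $H$ outside $\mathcal D$, or
- a tree whose palette is contained in the palette of a component in $\mathcal D$.

Both conditions can be checked by a finite search.

### 2.2 Delineating the gap

**Theorem 2.1.** *For every finite set $\mathcal F$ as above, the following hold.*

1. *If $\mathcal F$ is not crucial, then it does not have the Erdős–Pósa property.*
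2. *If $\mathcal F$ is crucial and tree-like, then $\mathsf{gap}_{\mathcal F}(k)=\Theta(k)$.*
3. *If $\mathcal F$ is crucial and not tree-like, then $\mathsf{gap}_{\mathcal F}(k)=\Theta(k\log k)$.*

The upper bounds are proved in Section 4 and the remaining assertions in Section 5. For one pattern, the theorem sharpens the characterization of [21] and implies the conjecture of [9].

**Corollary 2.2.** *The gap of a colorful graph $H$ is $\Theta(k)$ if $H$ is a crucial forest, and $\Theta(k\log k)$ if $H$ is crucial and has a cycle. If $H$ is not crucial, its gap is eventually infinite.*

*Proof.* A crucial graph fits all its scenarios. Conversely, suppose that $H$ fits all its scenarios with one class and no settled component. Then its components are crucial, and their palettes cross in no cyclic order, so $H$ is crucial. Finally, $\{H\}$ is tree-like exactly when $H$ is a forest. ∎

Sets behave in ways that single patterns cannot. Write $ij$ for an isolated vertex with colors $i$ and $j$. Neither $12\sqcup34$ nor $13\sqcup24$ is crucial. Yet the set of these two graphs is crucial and has a linear gap, because in any cyclic order at most one of the two pairings crosses. For such interactions we need the following theorem, proved in Section 3.

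**Theorem 2.3.** *For every $q$ there is $c>0$ with the following property. Let $X,A_1,\dots,A_q$ be vertex sets of a graph, with $|X|=n$, and suppose that for each $j$ there are $n$ disjoint paths from $X$ to $A_j$. Then $[q]$ has a cyclic order such that, for every set $E$ of pairwise non-crossing pairs, there is a family of pairwise disjoint paths that includes $\lfloor cn\rfloor$ paths from $A_i$ to $A_j$ for each $\{i,j\}\in E$.*

A grid with the sets $A_j$ placed consecutively on its boundary shows that crossing pairs cannot be allowed.

### 2.3 The structural input

The *torso* of $V_0\subseteq V(G)$ is obtained from $G[V_0]$ by turning the neighborhood of each component of $G-V_0$ into a clique. The first proposition combines two results of [20], restated in [21]: the grid theorem for torso treewidth, and the containment of crucial graphs with at most two colors in segregated grids.

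**Proposition 2.4** ([20, 21]). *For every connected crucial $C$ there is $\theta(C)\ge1$ such that every $C$-free colorful graph $G$ has a set $V_0$ whose torso has treewidth less than $\theta(C)$, and such that every component of $G-V_0$ misses a color of $C$.*

**Proposition 2.5** (Mader [17]; see also [5]). *Given disjoint groups of vertices, let $t$ be the maximum number of disjoint paths with ends in different groups. Then some set of at most $2t$ vertices meets all such paths.*

**Proposition 2.6** (Fiorini, Joret, Theis, and Wood [12]). *For every $p$ there are $d$ and $c$ such that every graph with $N\ge1$ vertices and at least $dN$ edges has a $K_p$-model on at most $c\log N$ vertices.*

We also borrow several ideas. Lemmas 3.1 and 3.2 adapt the proof of the grid theorem by Diestel, Jensen, Gorbunov, and Thomassen [8]. The use of a long path or a large star in Theorem 3.3 follows Leaf and Seymour [16]. Lemma 4.2 uses the entropy potential of the cut-matching game [14], a game that Chekuri and Chuzhoy [4] used to reduce degrees. Lemma 4.4 combines the star merging of [7] with the alternative between dense and sparse contractions used in [2].

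## 3 Routing between colors

### 3.1 Large and small

We argue by compactness. Fix a non-principal ultrafilter on $\mathbb N$ and a sequence $\tau=(\tau_i)$ tending to infinity. In this section and in Sections 4.3 and 4.4, a host graph stands for a sequence of graphs, and the same goes for its sets and families. We suppress the index and require statements to hold for almost all indices. Constants do not depend on the index.

A number, set, or family is *large* if its size is at least $\delta\tau$ for some constant $\delta>0$. Otherwise it is *small*. A choice among boundedly many options is constant almost everywhere, and a union of boundedly many small sets is small. We ignore the rounding of large numbers.

A *linkage* is a family of disjoint paths. Two vertex sets are *linked* if a large linkage joins them. By Menger's theorem, this holds exactly when no small set separates them. In particular, they are linked if they are joined by a large family of connected subgraphs with every vertex in boundedly many members.

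### 3.2 Slicings

The first lemma concerns a single finite graph.

**Lemma 3.1.** *Let $\mathcal Q$ be a linkage. Let $\mathcal P$ be a linkage of $p\ge1$ paths from $S$ to $T$ with as few edges outside $\mathcal Q$ as possible. Suppose that at least $(4M+1)p$ paths of $\mathcal Q$ meet $\mathcal P$. Then each path of $\mathcal P$ can be divided into $M$ consecutive, possibly empty, segments, and there are disjoint subfamilies $\mathcal Q_1,\dots,\mathcal Q_M$ of $\mathcal Q$, each of size at least $p$, such that $\mathcal Q_s$ meets $\mathcal P$ only in the $s$-th segments.*

*Proof.* Work in the union of $\mathcal P$ and $\mathcal Q$, and call the paths of $\mathcal P$ *rows*. A *jump* is a path with both ends, and no internal vertex, on rows. A *cut* consists of one vertex from each row, such that no jump joins a vertex strictly before the cut to one strictly after it. The first vertices of the rows form a cut, and so do the last ones. Cuts are closed under row-wise minimum $\wedge$ and maximum $\vee$. Let $K_0<\dots<K_r$ be a maximal chain of cuts.

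Let $e$ be a row edge outside $\mathcal Q$. By minimality and Menger's theorem, deleting $e$ and some $p-1$ vertices separates the first vertices of the rows from the last ones. These $p-1$ vertices lie one on each other row. Together with either end of $e$ they form a cut.

Suppose that $e$ lies between $K_i$ and $K_{i+1}$. Applying $K\mapsto(K\vee K_i)\wedge K_{i+1}$ to these two cuts gives two cuts between $K_i$ and $K_{i+1}$ that differ only along $e$. By maximality, they are $K_i$ and $K_{i+1}$. Thus a row vertex strictly between consecutive cuts is joined to both by edges of $\mathcal Q$. Hence every path of $\mathcal Q$ that meets a row meets some $K_i$. Assign it to the least such $i$.

Each index receives at most $p$ paths. We can therefore choose $0=i_0<\dots<i_M$ so that each interval $(i_{s-1},i_s]$ receives between $3p$ and $4p$ paths. Let $\mathcal Q_s$ consist of those that avoid $K_{i_{s-1}}\cup K_{i_s}$. There are at least $p$ of them, and they meet the rows only strictly between these two cuts. Divide the rows just after $K_{i_1},\dots,K_{i_{M-1}}$. ∎

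A *slicing of length $M$* consists of a large linkage of *rows*, each divided into $M$ non-empty consecutive *segments*, and pairwise disjoint large linkages $\mathcal Q_1,\dots,\mathcal Q_M$ such that

- **(S1)** $\mathcal Q_s$ meets the rows only in their $s$-th segments, and
- **(S2)** every large subfamily of $\mathcal Q_s$ meets every large family of rows.

**Lemma 3.2.** *Let $r$ and $M$ be constants, and let $(S_1,T_1),\dots,(S_r,T_r)$ be linked pairs. Either all these pairs are joined by pairwise disjoint large linkages, or there is a slicing of length $M$ whose rows start in some $S_l$.*

*Proof.* Use induction on $r$. Let $\mathcal Q$ be a large linkage for the first pair, and treat $l=2,\dots,r$ in turn. Choose a large $p\le|\mathcal Q|/(10M)$ such that $p$ disjoint paths join $S_l$ to $T_l$. Choose such a linkage $\mathcal P$ with the fewest edges outside $\mathcal Q$.

Suppose that every large subfamily of $\mathcal P$ meets every large subfamily of $\mathcal Q$. Then at least half of $\mathcal Q$ meets $\mathcal P$, so Lemma 3.1 applies and gives (S1) and (S2). By (S2), the rows with an empty segment form a small family. Discarding them leaves a slicing.

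Otherwise, replace $\mathcal Q$ by a large subfamily that avoids a large subfamily of $\mathcal P$. If this happens for every $l$, the pairs $2,\dots,r$ remain linked after the final $\mathcal Q$ is deleted. Apply the induction hypothesis in that graph. ∎

### 3.3 Non-crossing demands

**Theorem 3.3.** *Let $q$ be a constant. Let $A_1,\dots,A_q$ be large sets such that every large subset of any $A_i$ is linked to every $A_j$. Then $[q]$ has a cyclic order such that, for every set $E$ of pairwise non-crossing pairs, there are pairwise disjoint large linkages from $A_i$ to $A_j$, one for each $\{i,j\}\in E$.*

*Proof.* Put $\mu=q^3$. Choose $m$ so that every connected graph on $m$ vertices has a path on $2\mu$ vertices or a vertex of degree at least $2\mu$. Put $M_0=2^{m^2}\cdot2\mu q^2$ and $M=(q+1)(M_0+2)$.

Apply Lemma 3.2 to all pairs $(A_i,A_j)$. In its first outcome any cyclic order works. So assume that we have a slicing of length $M$. *Slice $s$* is the union of the $s$-th segments and the paths of $\mathcal Q_s$; these are its *members*. Different slices are disjoint, and each vertex is in at most two members. We need the following property.

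> **(∗)** Let $Z$ be small, let $\mathcal M$ be a large family of members of slice $s$, and let $\mathcal R$ be a large family of rows. Then some member of $\mathcal M$ and some row of $\mathcal R$, both avoiding $Z$, are connected in slice $s$ minus $Z$.

To see this, discard everything that meets $Z$, and assume that $\mathcal M$ has members of only one kind. By (S2), all but a small number of paths of $\mathcal Q_s$ meet any given large family of rows. So either a path of $\mathcal M$ meets $\mathcal R$, or a remaining path of $\mathcal Q_s$ meets both $\mathcal M$ and $\mathcal R$.

**Step 1: attaching the sets $A_j$.** Fix $j$. By hypothesis, a large linkage joins $A_j$ to the first segments of distinct rows. Initially call all members of all slices *untouched*. Take a new path of this linkage whose final segment is untouched. Follow it from $A_j$ to its first vertex in an untouched member, stop there, and declare the members containing that vertex *touched*.

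Repeat this $t$ times. Here $t$ is large, at most a third of the size of the linkage, and such that $4qt$ is less than the number of rows and less than every $|\mathcal Q_s|$. We get $t$ disjoint *landing paths*. They end in distinct members and meet only the at most $2t$ touched members. A large number of them end in members of one slice $s(j)$. Do this separately for every $j$.

Choose $M_0$ consecutive slices, called *free*, that include no $s(j)$ and neither the first nor the last slice. Let $G^\circ$ be the union of the landing paths, the non-free slices, and the row edges between consecutive non-free slices. The *left gate* of a row is its last vertex before the free slices. Its *right gate* is its first vertex after them. By (∗) in slice $s(j)$, we have:

> **(∗∗)** In $G^\circ$, the set $A_j$ is linked to the gates, on the side of $s(j)$, of every large family of rows.

From now on, in the free slices, use only rows and paths of $\mathcal Q_s$ that were touched for no $j$. These families are still large, and within the free slices they avoid $G^\circ$.

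**Step 2: lanes.** Partition these rows into $m$ large families, called *lanes*. To *shrink* the lanes is to replace each by a large subfamily. Two lanes $u,v$ are *joinable* in a free slice $s$ if there is a large linkage of subpaths of $\mathcal Q_s$, called *rungs*, such that

- each rung joins a row of $u$ to a row of $v$, and all these end rows are distinct;
- every other lane has a large subfamily that avoids all the rungs.

A pair that is not joinable stays so after shrinking. Consider each pair in each free slice in turn, and shrink whenever this can make the pair non-joinable. Afterwards, every joinable pair remains joinable under every further shrinking. Let $\Gamma_s$ be the graph of joinable pairs in slice $s$.

We claim that $\Gamma_s$ is connected. Split the lanes into two non-empty sides. Take an unused path of $\mathcal Q_s$ that meets an unused row on each side. It has a subpath joining unused rows on opposite sides, with no internal vertex on an unused row of a lane. Declare the path and these two rows used.

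By (S2), this can be repeated until we have used half of $\mathcal Q_s$ or a quarter of some lane. The resulting subpaths avoid all rows of lanes that are still unused. A large number of them join the same two lanes, which are therefore joinable. This proves the claim.

At least $2\mu q^2$ free slices have the same graph $\Gamma$; call them *good*. Using a long path or a large star in $\Gamma$, number $2\mu$ of the lanes by $1,\dots,2\mu$. We can do this so that any two numbered lanes $u<v$ are joined in $\Gamma$ by a path with fewer than $2\mu$ edges whose internal vertices are unnumbered or numbered between $u$ and $v$.

**Step 3: the cyclic order.** Call $1,\dots,\mu$ the *left lanes*, and use their left gates. Call $\mu+1,\dots,2\mu$ the *right lanes*, and use their right gates. Choose a large $\gamma$ such that the finitely many linkages that (∗∗) gives for these lanes have size at least $\gamma\mu$.

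Add to $G^\circ$, for each numbered lane, $\gamma$ sinks adjacent to its gates. Add, for each $j$, $\gamma\mu/q$ sources adjacent to $A_j$. A set of fewer than $\gamma\mu$ vertices misses a source of some $A_j$. It also misses a sink of some lane on the side of $s(j)$, and a path from $A_j$ to the gates of that lane. So Menger's theorem gives disjoint paths from all sources to sinks.

A *bundle* of color $j$ on a lane is a large linkage from $A_j$ to distinct rows of the lane. Each lane receives at most $\gamma$ of our paths, so each color has bundles on at least $\mu/q=q^2$ lanes.

Scan the lanes in the order $1,\dots,\mu,2\mu,\dots,\mu+1$. As soon as some color has been seen on $q$ lanes, give it those lanes, remove that color, and restart the count at the next lane. Each restart costs every other color at most $q$ lanes. Thus each color receives $q$ lanes, and the colors occupy disjoint intervals of the scan. Their order is the required cyclic order.

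Let $E$ be non-crossing. Draw its pairs as chords and pull apart chords with a common end. This gives a non-crossing matching of the chosen lanes, with one edge between the lanes of $i$ and those of $j$ for each $\{i,j\}\in E$. Keep, on each matched lane, only the bundle of its color, and discard all other bundles.

**Step 4: routing.** Extend the bundles along their rows into the free slices. Suppose that some bundles, on distinct lanes, arrive at a good slice from the left. Let one of them be on $u$, and let $uv\in E(\Gamma)$. Shrink each occupied lane to the rows of its bundle and take rungs between $u$ and $v$.

In the union of the rungs and their end segments, the left ends of the segments of $u$ are linked to the left ends of those of $v$, and also to their right ends. This gives two operations:

- if $v$ is occupied, we can join the two bundles into a large linkage;
- if $v$ is unoccupied, we can move the bundle from $u$ into any prescribed large subfamily of $v$.

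In both cases a large part of every other bundle passes through the slice along its rows. We keep only that part. The same holds from the right.

First handle the matching edges between left lanes, innermost first, using good slices from left to right. No occupied lane lies between the ends of an innermost edge. So we can move one bundle along the path of $\Gamma$ from Step 2 and join it to the other. Handle the edges between right lanes symmetrically, using good slices from right to left.

The remaining edges are $u_1v_1,\dots,u_rv_r$, where $u_1<\dots<u_r<v_1<\dots<v_r$. Use the good slices in the middle, from left to right. For $l=r,\dots,1$, move the left bundle from $u_l$ into the rows of the right bundle on $v_l$. At that time, no left bundle is on a lane between $u_l$ and $v_l$. Finally, extend the moved bundles along their rows to meet the right bundles.

Each demand uses fewer than $2\mu$ good slices, so there are enough of them. ∎

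*Proof of Theorem 2.3.* Otherwise, take a counterexample for each $c=1/i$, and let $\tau_i=|X|$. Then $\tau_i\ge i$. Replace each $A_j$ by the ends of its linkage from $X$. Concatenating two of these linkages verifies the hypothesis of Theorem 3.3. There are only finitely many sets $E$, so that theorem gives a contradiction. ∎

## 4 The upper bound

### 4.1 Rods and shattering

An *$I$-rod* is a path that carries all colors of $I$, with one vertex designated as its *terminal*. A set of vertices or edges *$s$-shatters* $X$ if every component left after its deletion has at most $s$ vertices of $X$.

**Lemma 4.1.** *Let $C$ be connected and crucial, let $G$ be $C$-free, and let $X$ be the set of terminals of disjoint $\chi(C)$-rods in $G$. For every $s\ge1$, some set of at most $\theta(C)|X|/s$ vertices $s$-shatters $X$.*

*Proof.* Put $\theta=\theta(C)$. If $s<\theta$, delete $X$. Otherwise, take $V_0$ from Proposition 2.4 and a rooted tree-decomposition of its torso with bags of size at most $\theta$. Attach each component $J$ of $G-V_0$ to a node whose bag contains $N(J)$. A rod with its terminal in $J$ meets $N(J)$, so $J$ has at most $\theta\le s$ terminals.

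While more than $s$ terminals remain, choose a deepest node whose subtree, with its attached components, holds more than $s$ of them. Delete its bag and set that part of the graph aside. This happens at most $|X|/s$ times, and the deleted vertices $s$-shatter $X$. ∎

**Lemma 4.2.** *Let $|X|=n\ge1$, $s\ge2$, $\varepsilon>0$, and $R=\lceil4\log_2s/\varepsilon\rceil+2$. Suppose that no set of fewer than $\varepsilon n$ vertices $s$-shatters $X$ in $G$. Then $G$ has a spanning subgraph of maximum degree at most $2R$ in which no set of at most $\varepsilon n/(4R)$ edges $s$-shatters $X$.*

*Proof.* For a spanning subgraph $F$, put $e(F)=\sum_{x\in X}\log_2n_x$, where $n_x$ is the number of vertices of $X$ in the component of $x$. We construct subgraphs $F_j$ of maximum degree at most $2j$, starting with the edgeless graph $F_0$. Put
$$\Psi_j=\min_{S\subseteq E(F_j)}\big(j|S|+e(F_j-S)\big).$$

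Suppose that $j\le R$ and that a set $S_0$ of at most $\varepsilon n/(4R)$ edges $s$-shatters $X$ in $F_j$. Then $\Psi_j\le\varepsilon n/4+n\log_2s$. Group $X$ by the components of $F_j-S_0$. A vertex set meeting all paths of $G$ between different groups $s$-shatters $X$. So Proposition 2.5 gives $t\ge\varepsilon n/2$ disjoint such paths. Add them to $F_j$ to obtain $F_{j+1}$.

Let $S\subseteq E(F_{j+1})$, and consider a new path that avoids $S$. For at least one of its ends, $n_x$ is at least twice as large in $F_{j+1}-S$ as in $F_j-S-S_0$. Hence
$$e(F_{j+1}-S)\ge e(F_j-S-S_0)+t-|S|.$$
It follows that $\Psi_{j+1}\ge\Psi_j-j|S_0|+t\ge\Psi_j+\varepsilon n/4$. Comparing this with the upper bound on $\Psi_j$ shows that $S_0$ can exist only for $j<R$. So the construction stops at a suitable $F_j$. ∎

**Observation 4.3.** *Let a forest of maximum degree at most $b$ have vertex weights in $[0,L]$, with total weight $w$. Then deleting at most $w/L$ edges leaves components of weight at most $(b+1)L$.*

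*Proof.* Root each tree, and repeatedly detach a lowest subtree of weight at least $L$. ∎

### 4.2 Localization

The next lemma finds either many models or a dense minor. Both outcomes cut only few edges of a prescribed forest. This will allow us to combine the outcomes for different components of a pattern.

**Lemma 4.4.** *Let $C$ be connected and crucial, and let $b\ge\max\{\theta(C),100\}$ be an integer. Let $G$ have maximum degree at most $b$. Let $X$ be the set of terminals of $n\ge1$ disjoint $\chi(C)$-rods, and let $W$ be a maximal spanning forest containing these rods. Suppose that no set of fewer than $n/b$ edges $b^{30}$-shatters $X$. Put $\kappa=n/b^{102}$.*

*Then there is $D\subseteq E(W)$ with $|D|\le n$ for which one of the following holds, where a* block *is a union of vertex sets of components of $W-D$.*

- **(A)** *There are at least $\kappa$ disjoint blocks that each contain $C$.*
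- **(B)** *There is a bipartite graph $B$ on at most $2n$ disjoint connected blocks, whose edges join blocks adjacent in $G$. Every block on its first side includes a rod. Deleting any set of at most $\kappa$ vertices of $B$ leaves a non-empty graph with at least $b/16$ times as many edges as vertices.*

*Proof.* Put $\sigma=b^{30}$ and $L=b^{50}$. We maintain a set $D$, a spanning subgraph $F\supseteq W-D$ of $G$, and a set $X'\subseteq X$ of *current* terminals. The components of $F$ are called *regions*. Each region has at most $\sigma$ current terminals, and the rods of current terminals avoid $D$.

To start, Observation 4.3 gives a set $D$ of at most $n/b^{28}$ edges that $\sigma$-shatters $X$ in $W$. Let $F=W-D$, and drop the terminals whose rods were cut.

We proceed in rounds. Each round adds at most $2n/b^{28}$ edges to $D$ and drops at most $4n/b^{20}$ terminals. Thus, during the first $b^9$ rounds,
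$$|D|\le n/b^{18}\qquad\text{and}\qquad|X\setminus X'|\le n/(2b^2).\tag{1}$$
We show that (A) or (B) occurs within these rounds.

Write $\mathrm{cc}$ for the number of components, and define
$$\Phi(F)=\min_S\big(2|S|-\mathrm{cc}(F-S)+\mathrm{cc}(F)\big),$$
where $S$ ranges over the edge sets that $b^8$-shatter $X'$ in $F$. The expression being minimized lies between $|S|$ and $2|S|$. Deleting an edge of $F$ lowers $\Phi$ by at most $2$. Dropping a terminal lowers it by at most $2b$, since we may add the edges at that terminal to $S$. Also, $\Phi$ is additive over components and vanishes on components without current terminals.

**Step 1: links.** Let $Z$ meet all paths of $G$ between current terminals of different regions. The edges incident with $Z\cup(X\setminus X')$ then $\sigma$-shatter $X$. By (1), $|Z|\ge n/(2b^2)$. So Proposition 2.5 gives at least $n/b^3$ disjoint such paths.

Follow each from one end until it first leaves the vertex set of its region. Call the resulting path a *link*, that region its *source*, and its last vertex its *mark*. Each region is the source of at most $\sigma$ links.

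**Step 2: cells.** Extend $W-D$ to a maximal spanning forest of $F$, and then to a maximal spanning forest $T$ of $G$. Give weight one to each current terminal and to each mark. By Observation 4.3, deleting at most $2n/L$ edges divides $T$ into *cells* of weight at most $(b+1)L$. Add the deleted edges that lie in $W$ to $D$.

Call a region *broken* if one of the deleted edges lies in it. Drop the terminals of the broken regions and discard the links with broken sources. There are at most $2n/b^{20}$ of each. In each broken region, keep in $F$ only the undeleted edges of $T$.

Now every region lies in one cell, and regions and cells are blocks. At least $n/(2b^3)$ links remain. The *target* of a link is the cell containing its mark. A source is *spread* if its links have more than $b$ different targets.

**Step 3: the dense case.** Suppose that at least $n/(4b^3)$ links have spread sources. Then the number $m$ of spread sources is at least $n/b^{34}$. For each, choose $b$ targets other than its own cell. These targets lie in components of $T$ that were cut, so there are at most $4n/L\le m$ of them in total.

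Color the cells red or blue at random. For some coloring, at least $mb/4$ chosen pairs have their source in a red cell and a blue target. These pairs form a bipartite graph $B$ on at most $2m$ disjoint blocks. Its maximum degree is at most $(b+1)L\le b^{52}$. Deleting at most $\kappa$ vertices removes at most $n/b^{50}\le mb/8$ edges, so (B) holds.

**Step 4: the sparse case.** Otherwise, at least $n/(4b^3)$ links have sources that are not spread. For each such source, consider only the links to its most frequent target. Color the cells at random. Keep a considered link if its target is blue and its source lies in a red cell or in that target. For some coloring, at least $n/(16b^4)\ge n/b^5$ links are kept. Add them to $F$ to obtain $F^*$.

Every component of $F^*$ is a region, or lies in the union of one blue cell and at most $(b+1)L$ regions. So it has at most $b^{82}$ current terminals. If at least $\kappa$ components of $F^*$ contain $C$, then (A) holds. Otherwise those components have at most $n/b^{20}$ current terminals in total. Isolate these terminals and apply Lemma 4.1 to the other components. This gives
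$$\Phi(F^*)\le2b\,(n/b^7+n/b^{20})\le3n/b^6.\tag{2}$$

Let $S^*$ attain $\Phi(F^*)$, and put $S=S^*\cap E(F)$. By (2), at least $n/(2b^5)$ kept links avoid $S^*$. Their terminals lie in at least $n/(2b^{13})$ components of $F-S$. Each of these is merged with another component in $F^*-S^*$, because a link leaves its source. Therefore
$$\mathrm{cc}(F^*-S^*)\le\mathrm{cc}(F-S)-n/(4b^{13}).$$
Since $W$ is maximal, $\mathrm{cc}(F)-\mathrm{cc}(F^*)\le\mathrm{cc}(W-D)-\mathrm{cc}(W)=|D|$. Hence
$$\Phi(F^*)\ge\Phi(F)+n/(4b^{13})-|D|.\tag{3}$$

To end the round, drop the terminals in the components of $F^*$ that contain $C$. By Lemma 4.1, deleting at most $n/b^{28}$ edges from $F^*$ then $\sigma$-shatters the current terminals. Let the resulting graph be the new $F$. Add the deleted edges of $W$ to $D$, and drop the terminals whose rods were cut. The invariants and the stated bounds per round hold.

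All deletions and drops in the round lower $\Phi$ by at most $8n/b^{19}+2n/b^{28}$. By (1) and (3), the round therefore raises $\Phi$ by at least $n/b^{14}$. By (2), at most $3b^8+1<b^9$ rounds can be completed. ∎

### 4.3 From a covering to a scenario

We return to the conventions of Section 3.1. Let $h$ bound $|V(H)|+\sum_v|\chi(v)|$ for all $H\in\mathcal F$.

**Lemma 4.5.** *Let $H\in\mathcal F$, and suppose that $\mathsf{cover}_H(G)$ is large. Then there are a scenario for $H$ and an induced subgraph $G_1$ of $G$ with the following properties.*

1. *$G-V(G_1)$ contains the disjoint union of a large number of copies of each settled component.*
2. *Let $H'\in\mathcal F$ fit the scenario, and let $C_1,\dots,C_r$ be its components that are assigned to classes. For some large $n$, the graph $G_1$ has pairwise disjoint rods, comprising $n$ $\chi(C_l)$-rods for each $l$. For every constant $\sigma$ and every $l$, no set of fewer than $n/(6h)$ vertices $\sigma$-shatters the terminals of the $l$-th family in $G_1$.*

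*Proof.* Let $C$ be connected and let $X$ be a subset of a minimum covering of $C$ in a graph $G_1$. If $Z$ is a vertex set and $U$ is a union of components of $G_1-Z$, then
$$|X\cap U|\le\mathsf{cover}_C(G_1[U])+|Z|.\tag{4}$$
Indeed, the part of the covering in $U$ can be replaced by $Z$ and a covering of $G_1[U]$.

**Settling components.** Start with $G_1=G$ and with all components of $H$ *open*. We maintain that each open component has a large covering number in $G_1$. For some constant $\delta>0$, choose for each open $C$ a set $X_C$ of $\delta\tau$ vertices from a minimum covering.

Suppose that, for some open $C$ and some $Z$ with $|Z|\le\delta\tau/4$, a large number of components of $G_1-Z$ contain $C$. Select the fraction $1/(4h)$ of them with the fewest vertices in the sets $X_{C'}$. Together they have at most $\delta\tau/4$ such vertices. Delete them and $Z$ from $G_1$, and declare $C$ settled. By (4), the other open components still have covering number at least $\delta\tau/4$. Repeat with a new $\delta$ and new sets $X_C$.

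When this stops, property 1 holds. Moreover:

> **(†)** If $C$ is open and $|Z|\le\delta\tau/4$, then only a small number of components of $G_1-Z$ contain $C$.

**Classes.** Let $C$ be open and $i\in\chi(C)$. A set that separates a minimum covering of $C$ from the vertices of color $i$ is itself a covering. By Menger's theorem, there are thus disjoint paths from all of $X_C$ to vertices of color $i$. Let $A_{C,i}$ be the set of their ends. Whenever we shrink $X_C$, we shrink $A_{C,i}$ accordingly.

Consider each pair of distinct open components $C,C'$ in turn. If $X_C$ and $X_{C'}$ have large subsets that are not linked, replace them by these subsets. Afterwards, for every pair, either $X_C$ and $X_{C'}$ are not linked, or all their large subsets are linked. Concatenating linkages shows that the second relation, together with equality, is an equivalence relation. Its classes are the classes of our scenario.

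Delete a small separator for every pair in different classes. Discard each vertex of $X_C$ that is deleted or has a path to some $A_{C,i}$ that was hit. Different classes now lie in disjoint unions of components of the remaining graph.

For each class $K$ and each $i\in I_K$, choose one set $A_{C,i}$ with $C\in K$. By concatenation, these sets satisfy the hypothesis of Theorem 3.3 in the part belonging to $K$. That theorem supplies the cyclic order of $I_K$.

**Rods.** Let $H'$ fit the scenario. Theorem 3.3 gives disjoint large linkages for all $C_l$ with two colors; we split a linkage if a palette is repeated in a class. Take one end of each path as its terminal.

For the other $C_l$, choose disjoint large sets of candidates for one-vertex rods, from a suitable $A_{C,i}$ or $X_C$. In each linkage, keep a sufficiently small constant fraction of the paths, choosing those with the fewest candidates. Then half of every candidate set avoids all kept paths. Trim all families to a common large size $n\le\delta\tau$.

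Suppose that a set $Z$ of fewer than $n/(6h)$ vertices $\sigma$-shatters one family of terminals. By (4), the $C$-free components of $G_1-Z$ have at most $|Z|$ vertices of $X_C$ in total. They have at most $2|Z|$ vertices of $A_{C,i}$, since the path from such a vertex to $X_C$ meets $Z$ or stays in its component.

All terminals lie in the at most $h$ sets $X_C$ and $A_{C,i}$. So all but $(2h+1)|Z|\le n/2$ terminals of the family lie in components that contain an open component of $H$. By (†) there are only a small number of these components, and each has at most $\sigma$ terminals of the family. This is a contradiction. ∎

### 4.4 The general case

**Theorem 4.6.** *If $\mathcal F$ is crucial, then $\mathsf{gap}_{\mathcal F}(k)=O(k\log k)$. If it is also tree-like, then $\mathsf{gap}_{\mathcal F}(k)=O(k)$.*

*Proof.* Let $G$ be any sequence of hosts for which $\tau=\mathsf{cover}_{\mathcal F}(G)$ tends to infinity. It suffices to show that $\mathsf{pack}_{\mathcal F}(G)\log\tau$ is large, and that $\mathsf{pack}_{\mathcal F}(G)$ is large in the tree-like case. Indeed, if either asserted bound failed, a sequence of increasingly bad counterexamples would contradict this.

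Since $\mathsf{cover}_{\mathcal F}\le\sum_{H\in\mathcal F}\mathsf{cover}_H$, some member $H$ has a large covering number. Apply Lemma 4.5, and let $H'\in\mathcal F$ fit the resulting scenario. We obtain $G_1$, the components $C_1,\dots,C_r$, and their rods. If $r=0$, property 1 already gives a large packing, so assume that $r\ge1$.

Let $d$ be given by Proposition 2.6 for $p=h+1$. Choose an integer constant
$$b\ge\max\{100,\ 16d,\ 32h,\ 24hR,\ \theta(C_1),\dots,\theta(C_r)\},$$
where $R$ is the number in Lemma 4.2 for $s=b^{30}$ and $\varepsilon=1/(6h)$. This is possible because $R=O(h\log b)$.

Apply Lemma 4.2 in $G_1$ to each family of terminals. Let $G_2$ be the union of the resulting subgraphs and all rods, omitting components without terminals. Its maximum degree is at most $2hR+2\le b$.

Fix one maximal spanning forest $W$ of $G_2$ that contains all rods. Apply Lemma 4.4 to each $C_l$ with this same $W$, obtaining a set $D_l$ and an outcome (A) or (B). Call the components of $W-\bigcup_lD_l$ *pieces*. There are at most $2rn$ pieces, and every block in every outcome is a union of pieces.

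Call a block *heavy* if it has more than $4rn/\kappa=4rb^{102}$ pieces. Each outcome has at most $\kappa/2$ heavy blocks. We now choose models one at a time, using only blocks that are not heavy and have no previously used piece. As long as fewer than $\kappa/2$ pieces have been used, fewer than $\kappa$ blocks of each outcome are unavailable. We then have the following options.

- In outcome (A), one available block contains $C_l$.
- In outcome (B), Proposition 2.6 gives a $K_{h+1}$-model on $O(\log n)$ available blocks. Since $B$ is bipartite, at most one branch set misses its first side. We obtain a $\chi(C_l)$-rainbow $K_h$, which contains $C_l$.
- In outcome (B), the available blocks also span a subgraph of $B$ of minimum degree at least $2h$. It includes the $1$-subdivision of any tree with at most $h$ vertices, with the original vertices on the first side. So at most $2h$ blocks contain any such tree whose palette lies in $\chi(C_l)$.

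Each choice uses $O(\log n)$ pieces. So we can make $\Omega(n/\log n)$ choices, distributed among the indices $l$ as we wish. The settled components have a large supply of disjoint models outside $G_1$. Hence $\mathsf{pack}_{H'}(G)=\Omega(\tau/\log\tau)$.

If $\mathcal F$ is tree-like, apply the definition to $H'$ and the set $\mathcal D$ of those $C_l$ with outcome (B). Every component of the resulting member is supplied by a settled component, by the first option, or by the third option. Each choice now uses $O(1)$ pieces, so this member has a large packing. ∎

## 5 The lower bound

### 5.1 Two families of hosts

Both constructions superimpose many copies of a drawing, as in the multiplication of [21, Section 5.2].

**Lemma 5.1.** *Let $J$ be a colorful graph with a cyclic order on its palette. There are a constant $c$ and colorful graphs $Y_n$ with palette $\chi(J)$ such that $\mathsf{cover}_J(Y_n)\ge n$ and the following holds. From any family of disjoint connected subgraphs of $Y_n$, each with at least two colors, one can discard at most $c$ so that the rest are crucial and have pairwise non-crossing palettes.*

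*Proof.* Take a rectangle. On its bottom side, mark disjoint intervals for the colors, in the given order. On its top side, mark $2n$ disjoint intervals, and associate an uncolored copy of $J$ with each.

For each copy, draw pairwise disjoint straight *wires*, one for each vertex $v$ and each $i\in\chi(v)$, from the top interval of the copy to the bottom interval of $i$. Choose all wires with distinct ends and with no three through a point. Turn their ends and crossings into vertices. Give the bottom end of the wire for $(v,i)$ the color $i$, and join its top end to $v$ in the copy. A *gadget* is a copy of $J$ together with the top ends of its wires.

Each gadget with its wires contains $J$. Every vertex lies in at most two of these $2n$ subgraphs, so $\mathsf{cover}_J(Y_n)\ge n$.

Fix colors $i,j$, with $i$ to the left of $j$. Consider the subgraphs in the family that carry both colors and meet a gadget. Each has a path in the rectangle from color $i$ to the top side. Choose the path with the rightmost bottom end. Together with the gadget at its top end, it separates the bottom ends of the other paths from color $j$. All the other subgraphs under consideration therefore meet this gadget, so their number is bounded. Discard these subgraphs for all $i,j$.

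The remaining subgraphs lie in the rectangle. At most two of them carry three given colors. Otherwise, adding a vertex outside the rectangle for each of these colors would give a planar graph with a $K_{3,3}$-minor. Discard these too.

Each remaining subgraph has exactly two colors, on two disjoint boundary intervals. It stays planar when we add two adjacent vertices, one joined to all vertices of each color. Any of the three patterns excluded in the definition of cruciality would give a $K_5$- or $K_{3,3}$-minor in this planar graph. So the subgraph is crucial. Finally, disjoint connected subgraphs in the rectangle cannot have crossing palettes. ∎

**Lemma 5.2.** *Let $C$ be connected, with at most one color. There are colorful graphs $Y_n$ with palette $\chi(C)$ and $\mathsf{cover}_C(Y_n)\ge n$ in which every connected non-crucial colorful graph has bounded packing number.*

*Proof.* Let $J^+$ be obtained from $J$ by adding a vertex adjacent to all colored vertices. A connected $J$ with at most one color is crucial exactly when $J^+$ is planar.

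Embed $C^+$ in a surface $\Sigma$. Deleting the added vertex gives a drawing of $C$ outside an open disk, with all colored vertices on the boundary of the disk. Superimpose $2n$ copies of this drawing in general position, keeping the colored vertices on that boundary. Turn the crossings into uncolored vertices to obtain $Y_n$. Every vertex lies in at most two copies, so $\mathsf{cover}_C(Y_n)\ge n$. Moreover, $Y_n^+$ embeds in $\Sigma$.

Disjoint models of a connected non-crucial graph give non-planar subgraphs of $Y_n^+$ that share only the added vertex. Euler genus is additive over the 2-connected blocks of a graph [18], so their number is at most the Euler genus of $\Sigma$. ∎

### 5.2 Proof of the lower bound

**Theorem 5.3.** *If $\mathcal F$ has the Erdős–Pósa property, then $\mathcal F$ is crucial.*

*Proof.* We use the following consequence of the property twice. If one member has unbounded covering number on a sequence of hosts, then some member has unbounded packing number on it.

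Fix a scenario for $H\in\mathcal F$. For each $n$, take the disjoint union of $n$ copies of each settled component and, for each class, the host of Lemma 5.1 for the union of its components. The covering number of $H$ in this host is at least $n$. So some $H_1\in\mathcal F$ has unbounded packing number on these hosts.

In a sufficiently big packing of $H_1$, some model has none of its components discarded by Lemma 5.1. This model shows that $H_1$ fits the scenario, except that components with at most one color that are assigned to classes may be non-crucial.

Now form a second host. For each component of $H_1$ that is assigned to a class and has at most one color, take the host of Lemma 5.2. For every other component of $H_1$, take $n$ copies. The covering number of $H_1$ in this disjoint union is at least $n$. So some $H_2\in\mathcal F$ has unbounded packing number on these hosts.

Each component of $H_2$ has unbounded packing number in the part built for some component $C$ of $H_1$. If that part consists of copies of $C$, then it is a colorful minor of $C$. Otherwise it is crucial and has its palette in $\chi(C)$. Assign it to the class of $C$ whenever $C$ has one. Then $H_2$ fits the scenario. ∎

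**Lemma 5.4.** *Always $\mathsf{gap}_{\mathcal F}(k)\ge k$. If $\mathcal F$ is not tree-like, then $\mathsf{gap}_{\mathcal F}(k)=\Omega(k\log k)$.*

*Proof.* Let $h_0$ be the least order of a member. A clique on $(k+1)h_0-1$ vertices, each carrying all colors of $\mathcal F$, has packing number $k$ and covering number $kh_0$.

Now let $H$ and $\mathcal D$ violate the definition of tree-like. Erdős and Sachs [11] proved that, for $d\ge4$ and $g\ge3$, there is a $d$-regular graph of girth at least $g$ on at most $d^g$ vertices. Fix a sufficiently big $d$. Disjoint copies give, for all sufficiently big $n$, a $d$-regular graph $E_n$ with between $4n$ and $5n$ vertices and girth $\Omega(\log n)$. Deleting fewer than $n$ vertices leaves at least $dn$ edges, and hence a $K_h$-minor by Proposition 2.6.

Take the disjoint union of a $\chi(C)$-rainbow copy of $E_n$ for each $C\in\mathcal D$ and $n$ copies of every other component of $H$. Its covering number is at least $n$. By the choice of $H$ and $\mathcal D$, every member of $\mathcal F$ has a component all of whose models lie in the copies of $E_n$ and include a cycle. Thus the packing number is $O(n/\log n)$, which gives the bound. ∎

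*Proof of Theorem 2.1.* The first assertion is Theorem 5.3. The other two follow from Theorem 4.6 and Lemma 5.4. ∎

## 6 Beyond finite sets

Colorful graphs with colors from a fixed finite set are well-quasi-ordered by the colorful minor relation [20]. Replacing a set of patterns by its minimal members changes neither packing numbers nor covering numbers. Theorem 2.1 therefore has the following consequence.

**Corollary 6.1.** *Let $\mathcal F$ be a possibly infinite non-empty set of colorful graphs, each with at least one vertex, that uses finitely many colors in total. Then its gap is $\Theta(k)$, $\Theta(k\log k)$, or eventually infinite.*

The constants in our upper bounds depend on $\mathcal F$, and the compactness argument does not make them explicit. In particular, it does not apply when the number of colors is unbounded.

**Problem 6.2.** Which orders of growth occur as gaps of sets of colorful graphs that use infinitely many colors?
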